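\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bk}{\mathbf k}
\newcommand{\im}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Unconditional bases for decomposition spaces]{Orthonormal Unconditional Bases for General Modulation and Triebel--Lizorkin Type Spaces}
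\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every structured covering of an open subset of the frequency space $\R^d$ we construct an orthonormal basis of band-limited Schwartz functions that characterizes all the associated modulation type spaces, $0<p,q\le\infty$. For diagonal coverings, and for coverings generated by an arbitrary one-parameter dilation group, the same basis characterizes the Triebel--Lizorkin type spaces. It is an unconditional basis whenever $p,q<\infty$. Each basis function is concentrated near at most three points in space, in every dimension. For anisotropic $\alpha$-coverings two points suffice, where tensor product brushlets need $2^d$. An index argument shows that two is optimal for all $0\le\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction}

Decomposition spaces \cite{FG} measure smoothness through the $L_p$-norms of the pieces of a function relative to a covering of the frequency space. Modulation, $\alpha$-modulation, anisotropic Besov, curvelet and wave packet spaces all arise in this way. An unconditional basis of localized functions identifies such a space with a sequence space, whereas a redundant frame only identifies it with a complemented subspace of one. The difference matters, for instance, for inverse estimates in $m$-term approximation.

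Frames are available for every structured covering \cite{BN07,BN08,V}; see \cite{BV,N26} for later developments. The known orthonormal bases depend on special geometry. The regular wavelet bases in \cite{Bo} require a dilation that preserves a lattice. Brushlet bases were found for bivariate $\alpha$-coverings in \cite{N10,Ra,N22a}, and for dyadic coverings with a diagonal anisotropy in \cite{N22b}.

The work closest to ours is that of Nielsen \cite{N25}. For every dimension, every diagonal anisotropy and $0\le\alpha<1$, he constructs an orthonormal basis of tensor product brushlets. His main theorem says that it characterizes the $\alpha$-modulation and $\alpha$-Triebel--Lizorkin norms for $0<p,q<\infty$, and that it is an unconditional basis for $1\le p,q<\infty$. The construction rests on a nested partition into axis-parallel boxes, and each function has $2^d$ humps in space. For the uniform covering a single hump is impossible, by a theorem of Gr\"ochenig and Malinnikova \cite{GM}. For that covering, with space and frequency interchanged, Wilson bases \cite{DJJ} have two humps when $d=1$, and bimodal Wilson systems on $\R^d$ are studied in \cite{BJLO}.

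In this paper we remove the restrictions on the covering, and we find the least possible number of humps in the setting of \cite{N25}. The results are as follows.
\begin{enumerate}
\item Every structured covering has an adapted orthonormal basis with at most three humps. If the matrices of the covering split off a $1\times1$ block, in particular if they are diagonal, two humps suffice (Proposition \ref{p:onb}).
\item This one basis characterizes all modulation type spaces of the covering, for $0<p,q\le\infty$ and all moderate weights. For diagonal and for one-parameter coverings it also characterizes all Triebel--Lizorkin type spaces with $p<\infty$. It is unconditional whenever $p,q<\infty$ (Theorem \ref{t:main}). This covers all $\alpha\in[0,1]$, non-diagonal anisotropies and homogeneous spaces, as well as curvelet and wave packet spaces.
\item For the $\alpha$-coverings of \cite{N25} there is no Riesz basis with one hump, so the minimum is exactly two (Theorem \ref{t:no} and Corollary \ref{c:two}). The same obstruction applies to the curvelet covering. For band-limited curvelets with spectrum in a single wedge, this gives a negative answer to the question of orthonormal curvelet bases recorded in \cite[\S2.4]{CD}.
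\item The approximation spaces of the basis are identified for every covering (Section \ref{s:approx}).
\end{enumerate}
We do not know whether two humps suffice for every covering. Unlike brushlets, our functions are not tensor products, and they are given by rapidly convergent series instead of closed formulas.

The algebra behind the construction is the decomposition method of Pe\l czy\'nski \cite{Pe}, also called the Eilenberg swindle, applied to the Naimark complement of a tight frame \cite{HL}. It uses infinitely many copies of the index set of the frame. The new step is to place all these copies in $\R^d$ without losing uniform localization. The norm estimates then follow the usual maximal function method, as in \cite{BN08,N25}. The lower bound uses Witten's deformation of the de Rham complex \cite{Wi}. Index obstructions to localized bases are known for Wannier functions \cite{LT}.

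\subsubsection*{Notation}
We put $\hat f(\xi)=\int f(x)e^{-2\pi\im x\cdot\xi}dx$ and call the support of $\hat f$ the spectrum of $f$. Constants $C$ may depend on the covering and on fixed parameters, but never on the indices of the functions involved. We write $a\asymp b$ if $C^{-1}a\le b\le Ca$, and $\N_0=\{0,1,\dots\}$.

\section{The setup and preliminaries}

We use the structured coverings of \cite{BN07}, allowing finitely many base sets as in \cite{V}.

\begin{definition}
Let $O\subset\R^d$ be open and nonempty. A \emph{structured covering} of $O$ is a countable family $Q_i=T_iQ_i'+b_i$, $i\in I$, with $T_i\in GL_d(\R)$ and $b_i\in\R^d$, that has the following properties.
\begin{itemize}
\item[(i)] There are sets $P_i'$ with $\overline{P_i'}\subset Q_i'$ and $O=\bigcup_iQ_i=\bigcup_i(T_iP_i'+b_i)$. The pairs $(P_i',Q_i')$ come from a finite list of pairs of nonempty bounded open sets.
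\item[(ii)] Each $Q_i$ meets a bounded number of sets $Q_j$, and $\|T_i^{-1}T_j\|\le C$ whenever $Q_i\cap Q_j\neq\emptyset$.
\end{itemize}
The covering is \emph{diagonal} if all $T_i$ are diagonal. It is \emph{split} if all $T_i$ are block diagonal with a first block of size $1\times1$. It is \emph{one-parameter} if $T_i=t_i^A:=\exp(A\log t_i)$, where $A$ is a fixed real matrix whose eigenvalues have positive real part.
\end{definition}

An \emph{anisotropic $\alpha$-covering} is a covering of $\R^d$ with $T_i=\operatorname{diag}(t_i^{a_1},\dots,t_i^{a_d})$, where $\vec a\in[1,\infty)^d$ and
\[
t_i\asymp\langle\xi\rangle_{\vec a}^\alpha\quad(\xi\in Q_i),\qquad \langle\xi\rangle_{\vec a}:=1+\sum_j|\xi_j|^{1/a_j}.
\]
The coverings used in \cite{N25} are of this form. Those of \cite{BN08} are one-parameter. So is the covering of $\R^d\setminus\{0\}$ by the dilates of a shell under an arbitrary expansive matrix: the square of the matrix has a real logarithm, and one uses two base sets.

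Fix a structured covering. Let $\dist$ be the distance in the graph on $I$ that joins $i$ and $j$ when $Q_i\cap Q_j\ne\emptyset$, and let $Q_i^{(k)}=\bigcup_{\dist(i,j)\le k}Q_j$. Put
\[
S_i=T_i^\top,\qquad \Delta_i=|\det T_i|,\qquad |x|_i=|S_ix|,\qquad E_i^N(x)=(1+|x|_i)^{-N},
\]
and $U_i(z,t)=\{x:|x-z|_i<t\}$. For fixed $k$ we have $Q_i^{(k)}\subset b_i+T_iB(0,C)$, and $\dist(i,j)\le k$ implies $|\cdot|_i\asymp|\cdot|_j$ and $\Delta_i\asymp\Delta_j$. A compact subset of $O$ meets only finitely many $Q_i$. We shall often use
\begin{equation}\label{e:peetre}
E_i^N(x-y)E_i^N(y-z)\le E_i^N(x-z).
\end{equation}

Take smooth bumps supported in $Q_i'$ and equal to $1$ on $P_i'$, transport them to $Q_i$, and normalize. This gives real functions $\theta_i\in C_c^\infty(Q_i)$ with $\sum_i\theta_i^2=1$ on $O$, such that each derivative of $\theta_i(T_i\cdot+b_i)$ is bounded uniformly in $i$. Let
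\[
H=\{f\in L_2(\R^d):\hat f=0\text{ a.e. outside }O\}.
\]

All our index sets come with a map to $I$, called the \emph{type}. In a formula involving an index $\lambda$, the letter $i$ denotes its type.

\begin{definition}\label{d:hump}
A family $\{g_\lambda\}$ has \emph{$M$ humps} if there are an integer $k$ and centres $z^1_\lambda,\dots,z^M_\lambda\in\R^d$ such that the spectrum of $g_\lambda$ is a compact subset of $Q_i^{(k)}$ and, for every $N$,
\[
|g_\lambda(x)|\le C_N\Delta_i^{1/2}\sum_{l=1}^ME_i^N(x-z^l_\lambda),\qquad x\in\R^d .
\]
A family of points $(z_\lambda)$ is \emph{sparse} if the number of $\lambda$ of type $i$ with $z_\lambda\in U_i(z,1)$ is bounded uniformly in $i$ and $z$.
\end{definition}

Such functions are Schwartz functions. The brushlets of \cite{N25} have $2^d$ humps in this sense.

Finally we fix dilations $\delta_t$, $t>0$, that commute with all $S_i$, together with a gauge $[\,\cdot\,]$.
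\begin{itemize}
\item If the covering is split, let $\delta_tx=tx$ and $[x]=|x_1|$.
\item If it is one-parameter and not split, Lyapunov's theorem gives $c>0$ and a Euclidean norm $|\cdot|'$ such that $\delta_t=t^{cA^\top}$ satisfies $|\delta_tx|'\le t|x|'$ for $t\le1$. Define $[x]$ by $|\delta_{1/[x]}x|'=1$ and $[0]=0$. This is the parabolic norm of \cite{CT}. It is subadditive, because $|\delta_{1/(s+t)}(x+y)|'\le\frac s{s+t}+\frac t{s+t}$ for $s=[x]$, $t=[y]$.
\item In all other cases let $\delta_tx=tx$ and $[x]=|x|$.
\end{itemize}
The gauge is always continuous, even and subadditive. It satisfies $[\delta_tx]=t[x]$ and $[x]\le C(1+|x|)$. In the non-split cases $|x|\le C(1+[x])^\beta$ for some $\beta\ge1$; in the split case we put $\beta=1$. By (ii) and homogeneity there is $C_1\ge1$ with
\begin{equation}\label{e:C1}
[S_jx]\le C_1[S_ix]\qquad\text{if }\dist(i,j)\le2 .
\end{equation}
Let $e_1$ be the first unit vector, and put
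\[
\tau_i=[S_ie_1],\qquad r_i(x)=[S_ix]/\tau_i .
\]
Then $r_i(\delta_te_1)=t$. If the covering is split or one-parameter, $r_i$ does not depend on $i$.

\section{Orthonormal bases with at most three humps}

\subsection{A tight frame and an orthonormal system}
Choose $a>0$ with $Q_i'\subset(-a/2,a/2)^d$ for all $i$, and let $\mathbf h=(\frac12,\dots,\frac12)$. For $\lambda=(i,\bk)\in\Lambda:=I\times\Z^d$ put
\[
x_\lambda=a^{-1}S_i^{-1}(\bk+\mathbf h),\qquad
\hat\psi_\lambda(\xi)=(a^d\Delta_i)^{-1/2}\theta_i(\xi)e^{-2\pi\im x_\lambda\cdot(\xi-b_i)} .
\]
Expanding $\theta_i\hat f$ in a Fourier series shows that $\{\psi_\lambda\}$ is a Parseval frame for $H$, as in \cite{BN07}. It has one hump, with centres $x_\lambda$. Because of the shift by $\mathbf h$,
\[
c_0:=\inf_\lambda\,[S_ix_\lambda]>0 .
\]

For small $\varepsilon>0$ there are pairwise disjoint sets $D_i=\xi_i+\varepsilon T_i[-1,1]^d\subset Q_i$. Indeed, choose the points $\xi_i=T_i\zeta+b_i$ one after another. The set of $\zeta$ with $\zeta+\varepsilon[-1,1]^d\subset Q_i'$ has measure bounded below. By (ii), the earlier choices exclude a set of $\zeta$ of measure at most $C\varepsilon^d$.

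Take $\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{\bk}|\eta(\cdot+\bk)|^2=1$. For $\gamma=(i,\bk)\in\Gamma:=I\times\Z^d$ put
\[
z_\gamma=\varepsilon^{-1}S_i^{-1}\bk,\qquad
\hat v_\gamma(\xi)=(\varepsilon^d\Delta_i)^{-1/2}\eta\big(\varepsilon^{-1}T_i^{-1}(\xi-\xi_i)\big)e^{-2\pi\im z_\gamma\cdot(\xi-\xi_i)} .
\]
The system $\{v_\gamma\}$ is orthonormal and has one hump, with centres $z_\gamma$. Let $H'$ be its orthogonal complement in $H$. The projections
\[
\psi'_\lambda=\psi_\lambda-\sum_\gamma\langle\psi_\lambda,v_\gamma\rangle v_\gamma
\]
form a Parseval frame for $H'$. Only types adjacent or equal to $i$ occur in the sum. By \eqref{e:peetre}, the family $\{\psi'_\lambda\}$ has one hump, with centres $x_\lambda$ and spectra in $Q_i^{(1)}$.

Its Gram matrix $G_{\mu\lambda}=\langle\psi'_\lambda,\psi'_\mu\rangle=\langle\psi'_\lambda,\psi_\mu\rangle$ is an orthogonal projection on $\ell_2(\Lambda)$. If $j$ is the type of $\mu$, then
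\begin{equation}\label{e:G}
G_{\mu\lambda}=0\quad\text{if }\dist(i,j)>2,\qquad |G_{\mu\lambda}|\le C_NE_i^N(x_\mu-x_\lambda).
\end{equation}

\subsection{Absorbing the frame}
Let $\{e_{n,\lambda}\}$ be the standard basis of $\ell_2(\N_0\times\Lambda)$, and let $G^\perp=\mathrm{Id}-G$.

\begin{lemma}\label{l:swindle}
The vectors
\[
u_{0,\lambda}=\psi'_\lambda+\sum_\mu G^\perp_{\mu\lambda}e_{0,\mu},\qquad
u_{n,\lambda}=\sum_\mu G_{\mu\lambda}e_{n-1,\mu}+\sum_\mu G^\perp_{\mu\lambda}e_{n,\mu}\quad(n\ge1)
\]
form an orthonormal basis of $H'\oplus\ell_2(\N_0\times\Lambda)$.
\end{lemma}

\begin{proof}
Write the $n$th copy of $\ell_2(\Lambda)$ as $Y_n\oplus Y_n'$, corresponding to $\ran G\oplus\ran G^\perp$. Put $Y_{-1}=H'$. The synthesis operator of $\{\psi'_\lambda\}$ maps $\ran G$ unitarily onto $H'$, and it sends the $\lambda$th column of $G$ to $\psi'_\lambda$. So for each $n\ge0$ the family $\{u_{n,\lambda}\}_\lambda$ is the image of the standard basis under a unitary map $\ell_2(\Lambda)\to Y_{n-1}\oplus Y_n'$. These spaces are mutually orthogonal, and their sum is the whole space.
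\end{proof}

\subsection{Placing the copies}
If we replace the $e_{n,\lambda}$ by distinct functions $v_\gamma$, Lemma \ref{l:swindle} produces an orthonormal basis of $H$. Its localization depends on which $v_\gamma$ are chosen. We cut each copy of $\Lambda$ into shells and move the shells to separate regions. The $n$th copy is cut only at distances at least of order $2^n$ from the origin. As a result, a tail that crosses several cuts is displaced by a polynomial amount only.

Let $K=17C_1^4$. For $m\in\Z$ define
\[
\Phi_m(x)=\begin{cases}\big(K^m+\big||x_1|-K^m\big|,\,x_2,\dots,x_d\big)&\text{if the covering is split},\\ x+\delta_{2K^{m+2}}e_1&\text{otherwise.}\end{cases}
\]
This map is $1$-Lipschitz for every $|\cdot|_i$. Moreover, $\R^d$ is a union of at most four slabs, on each of which $\Phi_m$ agrees with an affine map that is an isometry for all $|\cdot|_i$. If $r_i(x)<K^{m+2}$, then
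\begin{equation}\label{e:Phi}
K^m\le r_i(\Phi_mx)\le3K^{m+2},\qquad |\Phi_mx-x|_i\le C(1+\tau_iK^m)^\beta .
\end{equation}
In the split case this holds because $r_i(x)=|x_1|$ and $|e_1|_i=\tau_i$. In the other case it follows from subadditivity and from $[S_i\delta_te_1]=t\tau_i$.

Give $\nu=(n,\lambda)\in\N_0\times\Lambda$ the type $i$ of $\lambda$, and put
\[
\rho(\nu)=\max\{[S_ix_\lambda],\,2^nc_0\},\qquad R(\nu)=2^n\rho(\nu)/\tau_i,\qquad m(\nu)=\lfloor\log_KR(\nu)\rfloor .
\]
Then $r_i(x_\lambda)\le R(\nu)$, with equality if $n=0$. Also
\begin{equation}\label{e:R}
2R(n,\lambda)\le R(n+1,\lambda)\le4R(n,\lambda),\qquad c_0\le\tau_iR(\nu)\le\rho(\nu)^2/c_0 .
\end{equation}
For $s\in\{-1,0,1\}$ let $y^s_\nu=\Phi_{m(\nu)+s}(x_\lambda)$, and write $y_\nu=y_\nu^0$. Since $r_i(x_\lambda)<K^{m(\nu)+1}$, we get from \eqref{e:Phi} and \eqref{e:R}
\begin{equation}\label{e:y}
r_i(y^s_\nu)\asymp K^{m(\nu)},\qquad [S_iy_\nu^s]\ge c_0K^{-2},\qquad |y_\nu^s-x_\lambda|_i\le C\rho(\nu)^{2\beta}.
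\end{equation}

\begin{lemma}\label{l:place}
The points $y_\nu^s$ have the following properties.
\begin{itemize}
\item[(a)] For each $s$, the family $(y^s_\nu)_\nu$ is sparse.
\item[(b)] For each $\nu=(n,\lambda)$ there is $s(\nu)\in\{-1,1\}$ such that
\[
\min\big\{|y_{\nu'}-y_\nu|_i,\ |y_{\nu'}-y_\nu^{s(\nu)}|_i\big\}\le C(1+|x_\mu-x_\lambda|_i)^{2\beta}
\]
for all $\nu'=(n',\mu)$ of type $j$ with $n'\in\{n-1,n\}$ and $\dist(i,j)\le2$.
\item[(c)] If the covering is split, then $|y_{0,\mu}-y_{0,\lambda}|_i\le|x_\mu-x_\lambda|_i$ for all $\lambda,\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the $\nu$ of type $i$ with $y^s_\nu\in U_i(z,1)$. The numbers $[S_iy_\nu^s]$ differ by at most $C$, and they are bounded below by \eqref{e:y}. So their ratios are bounded, and by \eqref{e:y} $m(\nu)$ takes a bounded number of values. For each value, the piecewise isometry property of $\Phi_m$ leaves a bounded number of $\lambda$. For given $m$ and $\lambda$, \eqref{e:R} leaves at most $1+\log_2K$ values of $n$.

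(b) The endpoints of $J=[R(\nu)/(8C_1^2),\,2C_1^2R(\nu)]$ have ratio less than $K$. Hence there is a sign $s(\nu)$ such that $\lfloor\log_K\rfloor$ takes only the values $m(\nu)$ and $m(\nu)+s(\nu)$ on $J$. Write $\rho=\rho(\nu)$ and $d_\mu=1+|x_\mu-x_\lambda|_i$.

Suppose first that $[S_i(x_\mu-x_\lambda)]\le\rho/2$. Then $\max\{[S_ix_\mu],2^nc_0\}\in[\rho/2,2\rho]$. Applying \eqref{e:C1} to $x_\mu$ and to $e_1$ gives
\[
(2C_1^2)^{-1}\le R(n,\mu)/R(\nu)\le2C_1^2 .
\]
By \eqref{e:R}, $R(\nu')\in J$. Thus $y_{\nu'}=\Phi_m(x_\mu)$ with $m\in\{m(\nu),m(\nu)+s(\nu)\}$, and the estimate follows from the Lipschitz property of $\Phi_m$.

Suppose next that $[S_i(x_\mu-x_\lambda)]>\rho/2$. Then $\rho\le Cd_\mu$, and
\[
\rho(\nu')\le C_1\big(\rho+[S_i(x_\mu-x_\lambda)]\big)\le Cd_\mu .
\]
So \eqref{e:y} gives
\[
|y_{\nu'}-y_\nu|_i\le|y_{\nu'}-x_\mu|_i+|x_\mu-x_\lambda|_i+|x_\lambda-y_\nu|_i\le Cd_\mu^{2\beta}.
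\]

(c) For $n=0$ we have $K^{m(\nu)}\le r_i(x_\lambda)$. Hence $y_{0,\lambda}$ is the image of $x_\lambda$ under the fixed map $x\mapsto(|x_1|,x_2,\dots,x_d)$.
\end{proof}

By (a) there is an integer $L$ such that each cube $\bk+[0,1)^d$ contains $S_iy_\nu$ for at most $L^d$ indices $\nu$ of type $i$. Assign to these indices distinct points of $L\bk+\{0,\dots,L-1\}^d$. This defines a type-preserving injection $\iota:\N_0\times\Lambda\to\Gamma$ with
\begin{equation}\label{e:iota}
|z_{\iota(\nu)}-\kappa y_\nu|_i\le C,\qquad\kappa:=L/\varepsilon .
\end{equation}
Let $V:H'\oplus\ell_2(\N_0\times\Lambda)\to H$ be the isometry that is the identity on $H'$ and sends $e_\nu$ to $v_{\iota(\nu)}$. Define $\cW=\{w_\gamma\}_{\gamma\in\Gamma}$ by
\[
w_{\iota(\nu)}=Vu_\nu,\qquad w_\gamma=v_\gamma\quad\text{if }\gamma\notin\ran\iota .
\]
For $\gamma=\iota(\nu)$ with $\nu=(n,\lambda)$ we introduce the centres
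\[
z^1_\gamma=z_\gamma,\qquad z^2_\gamma=\kappa y_\nu^{s(\nu)},\qquad z^3_\gamma=\begin{cases}x_\lambda,&n=0,\\z_\gamma,&n\ge1.\end{cases}
\]
For $\gamma\notin\ran\iota$ all three centres are $z_\gamma$. By Lemma \ref{l:place}(a), each family $z^l=(z^l_\gamma)_\gamma$ is sparse.

\begin{proposition}\label{p:onb}
The system $\cW$ is an orthonormal basis of $H$. The spectra of its elements of type $i$ lie in a common compact subset of $Q_i^{(2)}$, and for every $N$
\begin{equation}\label{e:w}
|w_\gamma(x)|\le C_N\Delta_i^{1/2}\sum_{l=1}^3E_i^N(x-z_\gamma^l).
\end{equation}
If the covering is split, then $\cW$ has two humps.
\end{proposition}

\begin{proof}
By Lemma \ref{l:swindle}, the $Vu_\nu$ form an orthonormal basis of $\ran V$. The remaining $v_\gamma$ form one of $H\ominus\ran V$. By \eqref{e:G}, the spectra lie in the union of $\operatorname{supp}\theta_i$ and the sets $D_j$ with $\dist(i,j)\le2$.

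Let $\gamma=\iota(n,\lambda)$. Apart from the term $\psi'_\lambda$, present when $n=0$, the function $w_\gamma$ is a sum of at most two series $\sum_\mu a_\mu v_{\iota(n',\mu)}$ with $n'\in\{n-1,n\}$. Only types within distance $2$ of $i$ occur, and $|a_\mu|\le C_{N'}d_\mu^{-N'}$ for all $N'$, where $d_\mu=1+|x_\mu-x_\lambda|_i$. Lemma \ref{l:place}(b), \eqref{e:iota} and \eqref{e:peetre} give
\[
|v_{\iota(n',\mu)}(x)|\le C\Delta_i^{1/2}d_\mu^{2\beta N}\big(E_i^N(x-z^1_\gamma)+E_i^N(x-z^2_\gamma)\big).
\]
Take $N'=2\beta N+d+1$ and sum over $\mu$. The term $\psi'_\lambda$ contributes the hump at $z^3_\gamma$, and \eqref{e:w} follows.

If $n\ge1$, then $z^3_\gamma=z^1_\gamma$. If $n=0$ and the covering is split, we may use part (c) of the lemma in place of (b), and then $z^2_\gamma$ is not needed.
\end{proof}

\section{Modulation and Triebel--Lizorkin type smoothness spaces}

Fix any $\varphi_i\in C_c^\infty(Q_i)$ with $\sum_i\varphi_i=1$ on $O$, such that each derivative of $\varphi_i(T_i\cdot+b_i)$ is uniformly bounded. One choice is $\varphi_i=\theta_i^2$. Fix also a \emph{moderate} weight, that is, numbers $\omega_i>0$ with $\omega_i\le C\omega_j$ whenever $Q_i\cap Q_j\ne\emptyset$.

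As in \cite{V}, we work with objects $f$ whose Fourier transform is a distribution on $O$. Then $f_i=\mathcal F^{-1}(\varphi_i\hat f)$ is a smooth function, and $\langle f,g\rangle$ is defined whenever $\hat g\in C_c^\infty(O)$.

\begin{definition}
For $0<p,q\le\infty$, the space $M^\omega_{p,q}$ consists of the $f$ with
\[
\|f\|_{M^\omega_{p,q}}=\big\|(\omega_i\|f_i\|_{L_p})_i\big\|_{\ell_q}<\infty .
\]
If the covering is diagonal or one-parameter, $0<p<\infty$ and $0<q\le\infty$, the space $F^\omega_{p,q}$ consists of the $f$ with
\[
\|f\|_{F^\omega_{p,q}}=\big\|\,\|(\omega_if_i)_i\|_{\ell_q}\big\|_{L_p}<\infty .
\]
With $V_{i,\bk}=\varepsilon^{-1}S_i^{-1}(\bk+[0,1)^d)$, the corresponding spaces of sequences on $\Gamma$ are defined by
\begin{align*}
\|c\|_{m^\omega_{p,q}}&=\Big\|\Big(\omega_i\Delta_i^{1/2-1/p}\|(c_{i,\bk})_{\bk}\|_{\ell_p}\Big)_i\Big\|_{\ell_q},\\
\|c\|_{f^\omega_{p,q}}&=\Big\|\,\Big\|\Big(\omega_i\Delta_i^{1/2}\sum_{\bk}|c_{i,\bk}|\mathbf 1_{V_{i,\bk}}\Big)_i\Big\|_{\ell_q}\Big\|_{L_p}.
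\end{align*}
\end{definition}

\begin{remark}
For an $\alpha$-covering and $\omega_i=\Delta_i^{s/(a_1+\dots+a_d)}$ these are the spaces $M^{s,\alpha}_{p,q}(\vec a)$ and $F^{s,\alpha}_{p,q}(\vec a)$ of \cite{N25}. Their elements are automatically tempered. Indeed, $\|f_i\|_\infty\le C\Delta_i^{1/p}\|f_i\|_p$ grows polynomially with the frequency, so $\sum_if_i$ converges in $\mathcal S'$.
\end{remark}

\subsection{Characterizations of $M^\omega_{p,q}$ and $F^\omega_{p,q}$}
We treat the two scales together. Let $(X,X_d)$ be $(M^\omega_{p,q},m^\omega_{p,q})$ or $(F^\omega_{p,q},f^\omega_{p,q})$. Let $\|(g_i)\|_\cX$ be the norm of $(\omega_ig_i)$ in $\ell_q(L_p)$ or $L_p(\ell_q)$, respectively, so that $\|f\|_X=\|(f_i)\|_\cX$.

For a family of points $z=(z_\gamma)$ and $t>0$ put
\[
h_i^{z,t}(c)=\Delta_i^{1/2}\sup_{\gamma\text{ of type }i}|c_\gamma|\mathbf 1_{U_i(z_\gamma,t)},\qquad \|c\|_z=\|(h_i^{z,1}(c))\|_\cX .
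\]
Suppose that $z$ is sparse. By Lemma \ref{l:max}(a) and (c) in the appendix, $\|c\|_z$ changes only by a bounded factor if the radius $1$ is replaced by another fixed radius, or if the points are moved a bounded $|\cdot|_i$-distance. In particular $\|c\|_{z^1}\asymp\|c\|_{X_d}$. The next lemma says that the other centres give the same norm.

\begin{lemma}\label{l:re}
For $l=1,2,3$ we have $\|c\|_{z^l}\asymp\|c\|_{X_d}$.
\end{lemma}

\begin{proof}
For a sparse family, $\|h^{z,1}_i(c)\|_p\asymp\Delta_i^{1/2-1/p}\|(c_{i,\bk})_\bk\|_p$. This settles the modulation case.

In the Triebel--Lizorkin case, $r_i=r$ does not depend on $i$. We may divide $\Gamma$ into finitely many parts and treat them separately. Outside $\ran\iota$ there is nothing to prove. So we regard $c$ as indexed by $\nu=(n,\lambda)$, and we assume that on its support $s(\nu)$ is constant and either $n=0$ throughout or $n\ge1$ throughout. Dilating all the points by $\kappa$ changes the norm by a bounded factor. In view of \eqref{e:iota}, it remains to compare the families $(y^s_\nu)$, $s=-1,0,1$, and, when $n=0$, the family $(x_\lambda)$.

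Let $z$ be one of these families. Then $r(z_\nu)\asymp K^{m(\nu)}$ and $[S_iz_\nu]\ge c_0K^{-2}$, by \eqref{e:y} and the equality $r(x_\lambda)=R(0,\lambda)$. Choose $t$ so small that $[u]\le c_0K^{-2}/2$ for $|u|<t$, and compute all norms with this radius. Subadditivity gives $r\asymp K^{m(\nu)}$ on all of $U_i(z_\nu,t)$.

Let $c^{(m)}$ be the restriction of $c$ to $\{m(\nu)=m\}$. For all $i$, the functions $h_i^{z,t}(c^{(m)})$ are supported in one shell $\{r\asymp K^m\}$. These shells have bounded overlap, so
\[
\|c\|_z^p\asymp\sum_m\|c^{(m)}\|_z^p .
\]
Now fix $m$ and let $z=y^s$. Divide $c^{(m)}$ into at most four parts, according to the slab of $\Phi_{m+s}$ that contains $x_\lambda$. On each part, the balls $U_i(y^s_\nu,t)$ are the images of the balls $U_i(x_\lambda,t)$ under a single measure-preserving affine map. Therefore $\|c^{(m)}\|_{y^s}\asymp\|c^{(m)}\|_{(x_\lambda)}$, uniformly in $m$. So for each of our families $\|c\|_z^p$ is equivalent to $\sum_m\|c^{(m)}\|_{(x_\lambda)}^p$.
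\end{proof}

\begin{proposition}\label{p:C}
The coefficient operator $\mathsf C_\cW f=(\langle f,w_\gamma\rangle)_\gamma$ is bounded from $X$ to $X_d$.
\end{proposition}

\begin{proof}
Let $F_i=\sum_{\dist(i,j)\le3}f_j$. Then $\|(F_i)\|_\cX\le C\|f\|_X$, and $\langle f,w_\gamma\rangle=\int F_i\overline{w_\gamma}$. Let $F_i^*$ be the maximal function of Lemma \ref{l:max}(b). Using \eqref{e:w} with exponent $N+d+1$, we obtain
\[
|\langle f,w_\gamma\rangle|\le C\sum_{l=1}^3c^l_\gamma,\qquad c^l_\gamma:=\Delta_i^{-1/2}F_i^*(z^l_\gamma).
\]
By \eqref{e:peetre} and Lemma \ref{l:max}(b), $h_i^{z^l,1}(c^l)\le CF_i^*\le C\cA_iF_i$. Lemmas \ref{l:re} and \ref{l:max}(a) now give
\[
\|c^l\|_{X_d}\le C\|c^l\|_{z^l}\le C\|f\|_X .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:R}
The reconstruction operator $\mathsf R_\cW c=\sum_i\sum_\bk c_{i,\bk}w_{i,\bk}$ is well defined and bounded from $X_d$ to $X$.
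\end{proposition}

\begin{proof}
For each $i$ the sequence $(c_{i,\bk})_\bk$ is bounded. By \eqref{e:w} and sparseness, the inner series converges absolutely, with uniformly bounded partial sums. Its sum $g_i$ has spectrum in a compact subset of $Q_i^{(2)}$. Thus $\sum_i\hat g_i$ is locally finite and defines a distribution on $O$.

Since $|\mathcal F^{-1}\varphi_j|\le C_N\Delta_jE_j^N$, the function $\varphi_j(D)w_\gamma$ also satisfies \eqref{e:w}. It vanishes unless $\dist(i,j)\le3$. By Lemma \ref{l:max}(c),
\[
|(\mathsf R_\cW c)_j|\le C\sum_{\dist(i,j)\le3}\ \sum_{l=1}^3\cA_i\big(h_i^{z^l,1}(c)\big).
\]
Take the $\cX$-norm and apply Lemmas \ref{l:max}(a) and \ref{l:re}.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{t:main}
For every structured covering, $\cW$ is an orthonormal basis of $H$ with three humps, and with two humps if the covering is split. For every moderate weight $\omega$ the following holds.
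\begin{itemize}
\item[(a)] For $0<p,q\le\infty$, the map $\mathsf C_\cW:M^\omega_{p,q}\to m^\omega_{p,q}$ is an isomorphism with inverse $\mathsf R_\cW$.
\item[(b)] If the covering is diagonal or one-parameter, $0<p<\infty$ and $0<q\le\infty$, the map $\mathsf C_\cW:F^\omega_{p,q}\to f^\omega_{p,q}$ is an isomorphism with inverse $\mathsf R_\cW$.
\item[(c)] If $0<p,q<\infty$, then $\cW$ is an unconditional basis of each space in (a) and (b).
\end{itemize}
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{p:onb}. Both operators are bounded by Propositions \ref{p:C} and \ref{p:R}. Orthonormality and dominated convergence give $\mathsf C_\cW\mathsf R_\cW=\mathrm{Id}$. For (a) and (b) it remains to show that $\mathsf C_\cW$ is injective.

Let $f\in X$ with $\mathsf C_\cW f=0$, and let $\hat g\in C_c^\infty(O)$. The expansion $g=\sum_\gamma\langle g,w_\gamma\rangle w_\gamma$ holds in $L_2$ and involves finitely many types. It also converges in $L_1$, by Proposition \ref{p:C} with $p=1$. All the spectra lie in one compact subset of $O$. Near that set, $\hat f$ agrees with the Fourier transform of a finite sum of the bounded functions $f_j$. So we may pair $f$ with the series term by term, and we find $\langle f,g\rangle=0$. Hence $f=0$.

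Finally, if $p,q<\infty$, the unit vectors form an unconditional basis of $X_d$ by dominated convergence. This gives (c).
\end{proof}

\section{The least number of humps}

In this section $O=\R^d$, and $\xi_i$ is a point of $Q_i$. We write $i\to\infty$ when $i$ leaves every finite set.

\begin{theorem}\label{t:no}
Let $\Psi\in C^\infty(\R^d)$ be real, with everywhere positive definite Hessian and $e^{-\Psi}\in L_2$. Put $g=\nabla\Psi$. Suppose that, as $i\to\infty$,
\begin{equation}\label{e:hyp}
|g(\xi_i)|\to\infty,\qquad \|T_i^{-1}\|+\sup_{\xi\in Q_i}|g(\xi)-g(\xi_i)|=o(|g(\xi_i)|).
\end{equation}
Then $L_2(\R^d)$ has no Riesz basis with one hump.
\end{theorem}

\begin{proof}
Suppose that $\{w_\lambda\}$ is such a basis, with centres $z_\lambda$ and spectra in $Q_i^{(k)}$. Note that $\hat w_\lambda\in C_c^\infty$.

\emph{Step 1: the centres are sparse.} Consider the $w_\lambda$ of type $i$ with $z_\lambda\in U_i(z,1)$. Apply to all of them the unitary map that translates by $-z$, demodulates by $b_i$ and rescales by $S_i$. The images have spectrum in a fixed ball and are bounded by $C_N(1+|x|)^{-N}$. So they lie in a fixed compact subset of $L_2$. By the lower Riesz bound they are uniformly separated, and hence their number is bounded.

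\emph{Step 2: almost diagonal operators.} On functions of $\xi$ consider $L_j=\partial_j+g_j$ and $L_j^*=-\partial_j+g_j$, $1\le j\le d$. Put
\[
\zeta_\lambda=g(\xi_i)-2\pi\im z_\lambda\in\mathbb C^d,\qquad \varrho_i=\|T_i^{-1}\|+\sup_{\xi\in Q_i^{(k)}}|g(\xi)-g(\xi_i)| .
\]
Applying \eqref{e:hyp} along chains of at most $k$ neighbours gives $\varrho_i=o(|g(\xi_i)|)$. Within a fixed type, $|z_\lambda|\to\infty$ by Step 1. Therefore
\begin{equation}\label{e:small}
|\zeta_\lambda|\to\infty\quad\text{and}\quad\varrho_i/(1+|\zeta_\lambda|)\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
We claim that, for finitely supported $c$,
\begin{equation}\label{e:err}
\Big\|\sum_\lambda c_\lambda(L_j-\zeta_{\lambda,j})\hat w_\lambda\Big\|_2^2+\Big\|\sum_\lambda c_\lambda(L^*_j-\overline{\zeta_{\lambda,j}})\hat w_\lambda\Big\|_2^2\le C\sum_\lambda\varrho_i^2|c_\lambda|^2 .
\end{equation}
The sets $Q_i^{(k)}$ have bounded overlap, so it suffices to consider one type. The terms containing $g_j-g_j(\xi_i)$ are controlled by the upper Riesz bound. The other terms are $\pm(\partial_j+2\pi\im z_{\lambda,j})\hat w_\lambda$. They are the Fourier transforms of $\mp2\pi\im(x_j-z_{\lambda,j})w_\lambda$, and these functions are bounded by $C_N\|T_i^{-1}\|\Delta_i^{1/2}E_i^N(x-z_\lambda)$. Step 1 and Schur's test for their Gram matrix give \eqref{e:err}.

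\emph{Step 3: an operator of index zero.} Let $\cE=\cE^{\rm even}\oplus\cE^{\rm odd}$ be the exterior algebra of $\mathbb C^d$. Let $a_j^*$ be exterior multiplication by the $j$th unit vector and $a_j$ its adjoint, so that $a_ja_l^*+a_l^*a_j=\delta_{jl}$. Put
\[
\cD=\sum_j(a_j^*L_j+a_jL_j^*),\qquad Wc=\sum_\lambda\hat w_\lambda\otimes c_\lambda\quad(c_\lambda\in\cE).
\]
The map $W$ is an isomorphism of $\ell_2(\cE)$ onto $L_2(\R^d;\cE)$, and it preserves the degree. Let $\mathcal V$ be the Hilbert space of $\cE^{\rm odd}$-valued sequences with $\sum(1+|\zeta_\lambda|)^2|c_\lambda|^2<\infty$. Define $Z:\mathcal V\to\ell_2(\cE^{\rm even})$ by
\[
(Zc)_\lambda=\sum_j(\zeta_{\lambda,j}a_j^*+\overline{\zeta_{\lambda,j}}a_j)c_\lambda .
\]
Each block of $Z$ is $|\zeta_\lambda|$ times a unitary map $\cE^{\rm odd}\to\cE^{\rm even}$. By \eqref{e:small}, $Z$ is Fredholm of index zero. By \eqref{e:err} and \eqref{e:small}, $\cD W-WZ$ extends from finitely supported sequences to a compact operator on $\mathcal V$. Hence $\cD W$ extends to a Fredholm operator
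\[
B:\mathcal V\to L_2(\R^d;\cE^{\rm even})
\]
of index zero.

\emph{Step 4: $B$ is injective but not surjective.} We have $[L_j,L_l]=0$ and $[L_j,L_l^*]=2\partial_j\partial_l\Psi$. This gives Witten's identity
\[
\cD^2=\sum_jL_j^*L_j+2\sum_{j,l}(\partial_j\partial_l\Psi)\,a_j^*a_l .
\]
Let $\mu(\xi)>0$ be the least eigenvalue of the Hessian. Diagonalizing the Hessian shows that the last sum is at least $\mu(\xi)$ on forms of degree $\ge1$. Therefore
\[
\|Bc\|_2^2\ge2\int\mu\,|Wc|^2\,d\xi
\]
for finitely supported $c\in\mathcal V$. By Fatou's lemma this extends to all of $\mathcal V$, so $B$ is injective.

On the other hand, the $0$-form $e^{-\Psi}\in L_2$ satisfies $\cD e^{-\Psi}=0$. Integration by parts shows that it is orthogonal to $Bc$ for finitely supported $c$, and hence for all $c$. So $B$ is not surjective, which contradicts Step 3.
\end{proof}

\begin{corollary}\label{c:two}
For an anisotropic $\alpha$-covering of $\R^d$ with $d\ge1$ and $0\le\alpha<1$, the least number of humps of an orthonormal basis, or of a Riesz basis, of $L_2(\R^d)$ is exactly two.
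\end{corollary}

\begin{proof}
The covering is diagonal, so two humps are attained by $\cW$. For the lower bound take $\Psi(\xi)=\sum_j\int_0^{\xi_j}g_j(t)\,dt$, where
\[
g_j(t)=t(1+t^2)^{(1/a_j-1)/2}.
\]
Then $0<g_j'(t)\le|t|^{1/a_j-1}$ for $t\neq0$, and $g_j'(0)=1$. Thus the Hessian is positive definite, and $|g_j(t)-g_j(t')|\le C|t-t'|^{1/a_j}$. So the oscillation of $g$ on $Q_i$ is at most $Ct_i\asymp\langle\xi_i\rangle_{\vec a}^\alpha$. Also $\|T_i^{-1}\|\le C$, $e^{-\Psi}\in L_2$, and $1+|g(\xi)|\asymp\langle\xi\rangle_{\vec a}$. Since $\alpha<1$, condition \eqref{e:hyp} holds.
\end{proof}

\begin{remark}
The case $\alpha=0$ of the lower bound is contained in \cite{GM}, under weaker decay assumptions. The restriction $\alpha<1$ is needed, since Meyer's wavelets have one hump for the dyadic covering.

In the curvelet covering of $\R^2$, each high frequency cell lies in an annulus $|\xi|\asymp2^j$ and in a sector of aperture $C2^{-j/2}$, and $\|T_i^{-1}\|\le C$. Take $\Psi(\xi)=\int_0^{|\xi|}\operatorname{arsinh}t\,dt$. Then $g(\xi)=\operatorname{arsinh}(|\xi|)\,\xi/|\xi|$ has bounded oscillation on the cells, so Theorem \ref{t:no} applies. For this covering the least number of humps is therefore two or three. We have not determined which.
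\end{remark}

\section{Nonlinear approximation}\label{s:approx}

Let $\Sigma_m$ be the set of linear combinations of at most $m$ elements of $\cW$, and let $\sigma_m(f)_X=\inf_{g\in\Sigma_m}\|f-g\|_X$. The approximation space $\mathbb A^s_\tau(X)$ consists of the $f\in X$ with $\sum_{m\ge1}(m^s\sigma_m(f)_X)^\tau/m<\infty$. The following result was obtained for $\alpha$-coverings and brushlets in \cite[Section 5]{N25}. It now holds for every structured covering.

\begin{corollary}
Let $0<p<\infty$, $s>0$, $1/\tau=s+1/p$ and $\omega_i'=\omega_i\Delta_i^{s}$. Put $X=M^\omega_{p,p}$ and $Y=M^{\omega'}_{\tau,\tau}$. Then $\mathbb A^s_\tau(X)=Y$, and
\[
\sigma_m(f)_X\le Cm^{-s}\|f\|_Y\quad(f\in Y),\qquad\|g\|_Y\le Cm^s\|g\|_X\quad(g\in\Sigma_m).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, the map $f\mapsto(\omega_i\Delta_i^{1/2-1/p}\langle f,w_\gamma\rangle)_\gamma$ is an isomorphism of $X$ onto $\ell_p$ and of $Y$ onto $\ell_\tau$. It maps $\Sigma_m$ onto the sequences with at most $m$ nonzero entries. For the pair $(\ell_p,\ell_\tau)$ and the unit vectors, the three assertions are classical; see \cite{GH}.
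\end{proof}

\appendix
\section{Maximal estimates}

We collect the standard estimates used in Section 4. With $\cX$ as there, let $\vartheta=\frac12\min\{1,p,q\}$ and
\[
\cA_ig(x)=\Big(\Delta_i\int|g(y)|^\vartheta E_i^{N\vartheta}(x-y)\,dy\Big)^{1/\vartheta}.
\]

\begin{lemma}\label{l:max}
For sufficiently large $N$ the following holds.
\begin{itemize}
\item[(a)] $\|(\cA_ig_i)\|_\cX\le C\|(g_i)\|_\cX$.
\item[(b)] If $g\in L_p$ has spectrum in $Q_i^{(3)}$, then $g$ is bounded and
\[
g^*(x):=\sup_y|g(y)|E_i^N(x-y)\le C\cA_ig(x).
\]
\item[(c)] If $z$ is sparse and $t>0$, then
\[
\Delta_i^{1/2}\sum_{\gamma\text{ of type }i}|c_\gamma|E_i^N(x-z_\gamma)\le C_t\,\cA_i(h_i^{z,t}(c))(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\ell_q(L_p)$ this is Young's inequality in $L_{p/\vartheta}$. For $L_p(\ell_q)$, let $\mathcal M$ be the strong maximal operator if the covering is diagonal. Otherwise let it be the maximal operator over the balls of the parabolic norm associated with $A^\top$. The set $U_i(x,2^k)$, $k\ge0$, lies in a box or ball, respectively, of volume at most $C2^{Ck}/\Delta_i$. Hence $(\cA_ig)^\vartheta\le C\mathcal M(|g|^\vartheta)$ for large $N$.

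The Fefferman--Stein inequality says that $\mathcal M$ is bounded on $L_u(\ell_v)$ for $1<u<\infty$ and $1<v\le\infty$. For parabolic balls see \cite{GLY}. For the strong maximal operator, iterate the one-dimensional inequality of \cite{FS}. Apply this with $u=p/\vartheta$ and $v=q/\vartheta$.

(b) Boundedness is the Nikol'skii inequality \cite[\S1.4.1]{Tr}. Write $g=g*\phi$ with $|\phi|\le C\Delta_iE_i^N$. By \eqref{e:peetre},
\[
g^*(x)\le C\Delta_i\int|g(u)|E_i^N(x-u)\,du\le Cg^*(x)^{1-\vartheta}(\cA_ig(x))^\vartheta .
\]
Since $g^*(x)$ is finite, the estimate follows.

(c) As $\vartheta\le1$, the $\vartheta$th power of the sum is at most
\[
\sum_\gamma|c_\gamma|^\vartheta E_i^{N\vartheta}(x-z_\gamma)\le C\Delta_i\int\sum_\gamma|c_\gamma|^\vartheta\mathbf 1_{U_i(z_\gamma,t)}(y)\,E_i^{N\vartheta}(x-y)\,dy .
\]
By sparseness, the last sum is at most a constant times its largest term.
\end{proof}

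\end{document}
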